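\documentclass[aip,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\rH}{\rho_{\rm H}}
\newcommand{\rSN}{r_{\rm SN}}
\newcommand{\nS}{n_{\rm S}}
\newcommand{\nL}{n_{\rm L}}

\begin{document}

\title{Exact instability count for repelling peaks, and stability of spots, in Meinhardt's branching model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Computations by Knobloch and Yochelis indicate that the peaks of Meinhardt's four-variable branching model are unstable in one spatial dimension, while its spots can be stable in two. We prove both statements for well-separated peaks and spots when the activator and the differentiation marker diffuse slowly, with the kinetic constants fixed at their published values. In one dimension, a state with $\nS$ small and $\nL$ large peaks has exactly $\nS+2\nL$ unstable eigenvalues, whatever the number of peaks. In two dimensions we construct, for every $N$, an asymptotically stable state of $N$ spots. The stable range of the control parameter contains the range of the one-dimensional peaks and exceeds it by an unbounded factor. The difference between the dimensions is traced to a phase lag of the inhibitor.
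\end{abstract}

\maketitle

\noindent\textbf{A peak of activator survives only if its inhibitor reacts promptly to changes in the peak's height. On a line, the inhibitor at a narrow peak builds up over its whole lifetime, so a long-lived inhibitor reacts late and the peak oscillates with growing amplitude. In the plane most of it builds up almost at once. We turn this picture into a proof for a four-variable model of branching. The proof counts the unstable modes of arbitrarily long sequences of peaks and gives formulas that can be compared with earlier computations.}

\section{Introduction}

Localized peaks of activator are thought to mark the sites at which a tissue forms side branches. Meinhardt~\cite{M76} described this process by an activator $A$, an inhibitor $H$, a substrate $S$ and a marker $Y$ of differentiation:
\begin{equation}\label{model}
\begin{aligned}
A_t&=cSA^2/H-\mu A+\rho_{\rm A}Y+D_{\rm A}\Delta A,\\
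H_t&=cSA^2-\nu H+\rH Y+D_{\rm H}\Delta H,\\
S_t&=c_0-\gamma S-\varepsilon YS+D_{\rm S}\Delta S,\\
Y_t&=dA-eY+Y^2/(1+fY^2)+D_{\rm Y}\Delta Y .
\end{aligned}
\end{equation}
Knobloch and Yochelis~\cite{KY21,KY22} varied $\rH$ and took $c=0.002$, $\mu=0.16$, $\rho_{\rm A}=0.005$, $\nu=0.04$, $c_0=\gamma=0.02$, $\varepsilon=e=0.1$, $d=0.008$, $f=10$, $D_{\rm H}=0.02$, $D_{\rm S}=0.01$, $D_{\rm A}=10^{-3}$ and $D_{\rm Y}=10^{-7}$. In one dimension (1D) they found states composed of small (S) and large (L) peaks. Their computed spectra~\cite{KY22} have $1$, $2$, $4$ and $5$ unstable eigenvalues on the branches S, L, LSS and LLS, and they conjectured that the pattern continues as peaks are added. In two dimensions (2D) they observed stable spots by time integration, without a linear stability analysis. Later work on the model treats fronts, irregular spiking and relaxation oscillations~\cite{KYlater}. We know of no proof of either stability statement.

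The closest theory concerns the two-variable Gierer--Meinhardt system, where stability reduces to a nonlocal eigenvalue problem~\cite{W99,IWW,WWbook}. There a slow inhibitor destabilizes 1D spikes through a Hopf bifurcation~\cite{DGK,WW03}. Multi-spot states can be stable~\cite{WW02}, and their Hopf threshold can diverge as the spots shrink~\cite{TWW}. Chi, Kong and Wei~\cite{CKW} have classified the 1D nonlocal problem with a constant complex multiplier. Other multi-variable systems have been treated rigorously~\cite{WW08} and by formal asymptotics~\cite{GA}. It is also well known that widely separated pulses inherit the eigenvalues of their constituents~\cite{S98}. We use these ideas, but the results do not apply to Eqs.~\eqref{model}. Here all four fields contribute at leading order, the nonlocal problem contains three relaxation times, and an explicit instability threshold is needed.

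Let $n\in\{1,2\}$ be the dimension and $w$ the positive, radial, decaying solution of $\Delta w-w+w^2=0$ in $\mathbb R^n$. Let $Y_\infty$ be the larger root of $Y/(1+fY^2)=e-d\rho_{\rm A}/\mu$, and put
\[
A_\infty=\frac{\rho_{\rm A}Y_\infty}{\mu},\qquad \Gamma=\gamma+\varepsilon Y_\infty,\qquad S_\infty=\frac{c_0}{\Gamma},\qquad \bar\mu=\mu-\frac{\rho_{\rm A}d}{e}.
\]
The values $A_\infty,S_\infty,Y_\infty$ describe the background state of Ref.~\onlinecite{KY22} at large $\rH$. Our small parameters $\delta>0$ and $\theta\ge0$ are defined by
\[
\delta^2=\frac{\nu D_{\rm A}}{\bar\mu D_{\rm H}},\qquad \theta=\frac{\bar\mu D_{\rm Y}}{eD_{\rm A}} .
\]
Set $\eta=2$ if $n=1$ and $\eta=2\pi/\ln(1/\delta)$ if $n=2$, and let $\kappa=\eta^{-1}\delta^n\int w^2$ and $\tau=\bar\mu/\nu$. We measure length in units of $\sqrt{D_{\rm H}/\nu}$ and time in units of $1/\bar\mu$, and write
\[
A=A_\infty+\frac{a}{\tau\kappa},\qquad H=\frac{cS_\infty h}{\bar\mu\tau\kappa},\qquad S=S_\infty s,\qquad Y=Y_\infty+\frac{d\,y}{e\tau\kappa}.
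\]
Equations~\eqref{model} become, without approximation,
\begin{equation}\label{scaled}
\begin{aligned}
a_t&=\delta^2\Delta a-(1+\alpha)a+\alpha y+(s/h)(a+a_*)^2,\\
\tau_Yy_t&=\theta\delta^2\Delta y+a-y+\cN(y),\\
\tau_Ss_t&=\ell^2\Delta s+1-s-\kappa^{-1}k\ell^n sy,\\
\tau h_t&=\Delta h-h+r+\kappa^{-1}\big[s(a+a_*)^2+rby\big].
\end{aligned}
\end{equation}
The control parameter is now $r=\kappa\tau^2Y_\infty\rH/(cS_\infty)$. Further, $a_*=\tau\kappa A_\infty$ and
\[
\alpha=\frac{\rho_{\rm A}d}{e\bar\mu},\quad b=\frac{d}{e\tau Y_\infty},\quad \ell^2=\frac{\nu D_{\rm S}}{\Gamma D_{\rm H}},\quad k=\frac{\varepsilon Y_\infty b}{\Gamma\ell^n},\quad \tau_Y=\frac{\bar\mu}{e},\quad\tau_S=\frac{\bar\mu}{\Gamma}.
\]
The function $\cN(y)$ is $\tau\kappa/d$ times the increase of $Y^2/(1+fY^2)$ from $Y_\infty$ to $Y$. Since $fY_\infty^2\ge1$, for $y\ge0$ it satisfies
\begin{equation}\label{Nbound}
0\le\cN'\le q:=\frac{2Y_\infty}{e(1+fY_\infty^2)^2},\qquad 0\le\cN\le C\kappa,\qquad y\cN'\le C\kappa .
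\end{equation}

Throughout we hold $\tau$ and the following constants fixed, and assume
\begin{equation}\label{hyp}
\begin{gathered}
\alpha\le0.003,\quad b\le0.03,\quad q\le\tfrac14,\quad \tau_Y,\tau_S\le2,\quad \ell<1,\\
k\le0.05\ \ (n=1),\qquad k\le0.5\ \ (n=2).
\end{gathered}
\end{equation}
The published values satisfy these conditions. They give $\tau=3.99$, $Y_\infty\simeq0.890$, $\alpha\simeq0.0025$, $b\simeq0.0225$, $q\simeq0.224$, $\tau_Y\simeq1.60$, $\tau_S\simeq1.46$, $\ell\simeq0.428$, and $k\simeq0.043$ in 1D or $0.100$ in 2D. None of these numbers depends on $D_{\rm A}$, $D_{\rm Y}$ or $\rH$.

As we shall see, an isolated peak at $\xi$ has $a\approx y\approx m\,w((x-\xi)/\delta)$, where
\begin{equation}\label{fold}
r=\frac{m(1-m)}{(1+bm)(1+km)},\qquad 0<m\le1 .
\end{equation}
With $t=m/(1-m)$ the right side is $t/\{[1+(1+b)t][1+(1+k)t]\}$. It has a single critical point $m_{\rm SN}$, where it attains its maximum
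\begin{equation}\label{rSN}
\rSN=\big(\sqrt{1+b}+\sqrt{1+k}\big)^{-2}.
\end{equation}
For $r<\rSN$ the roots $m_{\rm S}<m_{\rm SN}<m_{\rm L}$ define the S and L peaks. Below, $I$ is any compact interval in $[0,\rSN)$, which must exclude $0$ if S peaks are present. Eigenvalues are counted with algebraic multiplicity.

\begin{theorem}\label{th1}
Let $n=1$. Fix a word with $\nS$ letters {\rm S} and $\nL$ letters {\rm L} that has a reflection symmetry when written around a circle. If the period $L$ is large enough, and $\delta,\theta$ are then small enough, Eqs.~\eqref{model} have for every $r\in I$ a positive steady state with this sequence of peaks. Zero is a simple eigenvalue, and there is no other spectrum on the imaginary axis. The number of unstable eigenvalues is exactly
\[
\nS+2\nL\quad\text{if }\tau\ge3.9,\qquad\qquad \nS\quad\text{if }\tau\le\tfrac12 .
\]
On a long interval with Neumann conditions the same holds for every word, except that zero is not an eigenvalue.
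\end{theorem}

\begin{theorem}\label{th2}
Let $n=2$, and fix any $\tau>0$, $N\ge1$ and $L_2>0$. Consider a periodic rectangle of size $L\times L_2$, with $L$ large enough if $N\ge2$. For small enough $\delta,\theta$ and every $r\in I$, Eqs.~\eqref{model} have a positive steady state with $N$ large spots. Zero is a double eigenvalue and the rest of the spectrum lies in the open left half-plane. The state is asymptotically stable up to translations. The corresponding state with $N$ small spots has exactly $N$ unstable eigenvalues.
\end{theorem}

At a given $\rH$, the ratio of the 2D to the 1D value of $r$ is of order $\delta\ln(1/\delta)$. Theorem~\ref{th2} allows $0\in I$ for large spots. It therefore gives stable spots at the same values of $\rH$ at which Theorem~\ref{th1} gives unstable peaks, and on a range longer by a factor of order $[\delta\ln(1/\delta)]^{-1}$.

Section~\ref{sec:red} reduces the problem to equations for the heights and positions of the peaks. Sections~\ref{sec:1D} and~\ref{sec:2D} prove the theorems, and Sec.~\ref{sec:disc} compares them with the computations. The Appendix justifies the reduction.

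\section{Equations for the heights and positions of peaks}\label{sec:red}

\subsection{The response of a peak core}

Write $\langle\Psi\rangle=\int\Psi/\int w^2$ and $\cL=\Delta-1+2w$. We use the following standard facts~\cite{WWbook}. The operator $\cL$ has exactly one positive eigenvalue, which is simple and has a radial eigenfunction. Its kernel is spanned by the $\partial_iw$, and its essential spectrum is $(-\infty,-1]$. Moreover,
\[
\cL w=w^2,\qquad \cL(w+\tfrac12z\cdot\nabla w)=w,\qquad \langle w\rangle=1,\qquad
w_3:=\langle w^3\rangle=6\langle(\partial_1w)^2\rangle=\frac{6}{6-n}.
\]
These are the ingredients of Wei's stability argument~\cite{W99}. We need a quantitative version of it.

\begin{lemma}\label{core}
For $\Lambda$ in a neighborhood of $\{\re\Lambda\ge0\}$, the map $(\phi,Z)\mapsto((\cL-\Lambda)\phi-Zw^2,\langle w\phi\rangle)$, with $\phi$ radial and $Z\in\mathbb C$, is invertible. The preimage of $(0,1)$ satisfies
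\begin{equation}\label{zeta}
Z=1-\Lambda\zeta,\qquad \langle\phi\rangle=\frac{1+\Lambda\zeta}{1+\Lambda},\qquad
\zeta=1-\frac n4+\frac n{12}\int\frac{\Lambda}{t+\Lambda}\dd\varpi(t),
\end{equation}
where $\varpi$ is a probability measure on some interval $[t_0,\infty)$ with $t_0>0$.
\end{lemma}

\begin{proof}
On radial functions let $\cL_1\phi=\cL\phi-w^2\langle w^2\phi\rangle/w_3$. This operator is self-adjoint and its kernel is spanned by $w$. Every radial function is a multiple of $w$ plus a function $\phi$ with $\langle\phi\,\cL w\rangle=0$. For real $\phi$ of this kind $\langle\phi\,\cL_1\phi\rangle=\langle\phi\,\cL\phi\rangle\le0$, since otherwise $\cL$ would be positive on a plane. Hence $\cL_1\le0$. Its essential spectrum is $(-\infty,-1]$, so $\cL_1\le-t_0<0$ on $w^\perp$.

Put $\phi=w+\phi_1$ with $\phi_1\perp w$. Pairing $(\cL-\Lambda)\phi=Zw^2$ with $w$ and eliminating $Z$ gives
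\[
Z=1-\frac{\Lambda}{w_3}+\frac{\langle w^2\phi_1\rangle}{w_3},\qquad (\cL_1-\Lambda)\phi_1=\Lambda\psi,\qquad \psi=w-\frac{w^2}{w_3}\perp w .
\]
The same elimination for a general right side proves invertibility. We obtain $Z=1-\Lambda\zeta$ with $\zeta=1-n/6-\langle\psi(\Lambda-\cL_1)^{-1}\psi\rangle$.

Pairing instead with $w+\frac12z\cdot\nabla w$ gives $\zeta=\langle\phi\,(w+\frac12z\cdot\nabla w)\rangle$, so $\zeta(0)=1-n/4$. The spectral theorem now yields the formula for $\zeta$. Finally, integrating the equation gives $2-(1+\Lambda)\langle\phi\rangle=Z$.
\end{proof}

For $\re\Lambda\ge0$ it follows that $\zeta$ lies in the disc with diameter $[1-n/4,\,1-n/6]$, and that $\im\zeta\,\im\Lambda\ge0$. This is all we need to know about $\zeta$.

\subsection{Coupling through the inhibitor and the substrate}

On the periodic domain let $G_{\ell,p}$ solve $(1+p-\ell^2\Delta)G_{\ell,p}=\ell^n\delta_0$, where $\delta_0$ is the Dirac mass. Put $G_H=G_{1,0}$ and $G_S=G_{\ell,0}$. For distinct points $\xi_1,\dots,\xi_N$ define matrices
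\begin{equation}\label{gdef}
\begin{aligned}
n=1:&\quad g^H_{ij}(\sigma)=2G_{1,\tau\sigma}(\xi_i-\xi_j),\qquad g^S_{ij}(\sigma)=2G_{\ell,\tau_S\sigma}(\xi_i-\xi_j);\\
n=2:&\quad g^H=g^S=\text{identity}.
\end{aligned}
\end{equation}
At peak $i$ the fields $s,h$ take values $s_i,h_i$ that solve
\begin{equation}\label{amp}
h_i=s_im_i=r+\sum_jg^H_{ij}(0)Q_j,\qquad s_i=1-k\sum_jg^S_{ij}(0)h_j,\qquad Q_j=s_jm_j^2+rbm_j .
\end{equation}
If the matrices are the identity, this is Eq.~\eqref{fold}. The force on peak $i$ is
\begin{equation}\label{force}
F_i=-\sum_{j\ne i}\Big[\frac{Q_j}{h_i}\nabla G_H+\frac{kh_j}{s_i}\nabla G_S\Big](\xi_i-\xi_j).
\end{equation}

For perturbations proportional to $\ee^{\sigma t}$, set
\[
\Lambda=\sigma\Big(1+\frac{\alpha\tau_Y}{1+\tau_Y\sigma}\Big),\qquad U=\frac{1+\Lambda\zeta}{(1+\Lambda)(1+\tau_Y\sigma)} .
\]
Define the $N\times N$ matrix $\bE(\sigma)$ by
\begin{equation}\label{Emat}
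\begin{aligned}
(\bE p)_i&=(\Lambda\zeta-1)p_i+\tilde h_i/h_i-\tilde s_i/s_i,\\
\tilde s_i&=-k\sum_jg^S_{ij}(\sigma)\big(m_j\tilde s_j+h_jUp_j\big),\\
\tilde h_i&=\sum_jg^H_{ij}(\sigma)\big(m_j^2\tilde s_j+2h_jm_jp_j+rbm_jUp_j\big).
\end{aligned}
\end{equation}
The equation for $\tilde s$ is uniquely solvable because $g^S$ has a nonnegative Hermitian part. The matrix $\bE(0)$ is the linearization of Eq.~\eqref{amp} in the variables $\ln m_j$. When it is invertible, $m$ is locally a function of $\xi$, and we let $M$ be the Jacobian of $\xi\mapsto F(\xi,m(\xi))$.

\begin{proposition}\label{red}
Let $(\xi,m)$ be a solution of Eq.~\eqref{amp} with $m_i,s_i>0$ and $F=0$, invariant under $x\mapsto-x$ and continuous in $r\in I$. Suppose that $\det\bE$ has no zero on the imaginary axis. Suppose also that all eigenvalues of $M$, except the $n$ zeros due to translation, have negative real part.

Then for small $\delta,\theta$ there is a positive even steady state whose peak positions and heights tend to $(\xi,m)$. Its number of unstable eigenvalues equals the number of zeros of $\det\bE$ in $\re\sigma>0$, and the eigenvalues tend to these zeros. The only imaginary spectrum is a zero eigenvalue of multiplicity $n$. The count also holds for even perturbations alone, with $\bE$ restricted to symmetric vectors.
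\end{proposition}

\section{The instability mechanism in one dimension}\label{sec:1D}

\subsection{Single peaks: eigenvalues of types S and L}

For an isolated peak, Eqs.~\eqref{fold} and~\eqref{Emat} reduce $\bE$ to the scalar
\begin{equation}\label{E}
E=\Lambda\zeta-1+2mg_H+UB,\qquad
B=(1-mg_H)\frac{kmg_S}{1+kmg_S}+g_H\frac{bm(1-m)}{1+bm}.
\end{equation}
In 1D, $g_H=(1+\tau\sigma)^{-1/2}$ and $g_S=(1+\tau_S\sigma)^{-1/2}$. In 2D, $g_H=g_S=1$. In both cases
\[
E(0)=2m-1+B(0)=-m(1-m)\frac{\mathrm d\ln r}{\mathrm dm},\qquad 0\le B(0)\le\frac{b+k}4 .
\]
Thus $E(0)<0$ for an S peak and $E(0)>0$ for an L peak.

\begin{lemma}\label{count}
If $m\ne m_{\rm SN}$, then $E$ has no imaginary zero in the following cases, and its number of zeros in $\re\sigma>0$ is
\begin{enumerate}
\item[(i)] one for {\rm S} and none for {\rm L}, if $n=2$, or if $n=1$ and $\tau\le1/2$;
\item[(ii)] one for {\rm S} and two for {\rm L}, if $n=1$ and $\tau\ge3.9$.
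\end{enumerate}
\end{lemma}

\begin{proof}
Let $\re\sigma\ge0$. Then $\re\Lambda\ge0$ and $|\Lambda/\sigma-1|\le0.006$. Lemma~\ref{core} gives $\re(\Lambda\zeta)\le(1-n/6)\re\Lambda$, so $|1+\Lambda\zeta|\le|1+\Lambda|$. It also gives $|1-\zeta|\le n/4$. Therefore
\[
|U|\le1,\qquad |U-1|\le(2+0.26\,n)|\sigma| .
\]
In 1D both $g_H$ and $g_S$ lie in the disc with diameter $[0,1]$, and $|g_H-1|\le\tau|\sigma|/2$, $|g_S-1|\le|\sigma|$. Hence $|B|\le k+b/4$ and $|B-B(0)|\le(k+b/4)|g_H-1|+k|g_S-1|$. With $B(0)\le0.02$ this gives
\begin{equation}\label{UB}
|UB|\le0.0575,\qquad |UB-B(0)|\le(0.1+0.03\tau)|\sigma|\qquad(n=1).
\end{equation}

(i) Write $E=E(0)+\sigma J(\sigma)$. In 2D, $B$ is constant and
\[
\re J\ge0.5-0.005-2.52\times0.1325>0.1 .
\]
In 1D with $\tau\le1/2$,
\[
\re J\ge0.75-0.005-\tau-(0.1+0.03\tau)>0.1 .
\]
Deform $J$ linearly to $1$. During the deformation every zero satisfies $\sigma=-E(0)/J$, so the zeros stay bounded and off the imaginary axis. The count is therefore that of $E(0)+\sigma$.

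(ii) We first exclude zeros $\sigma=i\omega$ with $\omega>0$, for all $m\in[0,1]$. Put $R=\sqrt{1+\tau^2\omega^2}$ and $t=\tau\omega/(R+1)$. Then
\[
(2\re g_H)^2=\frac{2(R+1)}{R^2},\qquad \im g_H=-t\re g_H,\qquad 1+t^{-2}=\frac{2R}{R-1}.
\]
On the imaginary axis $\re\Lambda\le\alpha$, so $\re(\Lambda\zeta)\le0.0025$. Also $|\Lambda\zeta|\le0.84\,\omega$. The equation $\re E=0$ thus requires $2\re g_H\ge0.94$, which forces $R<3.02$.

The term $2mg_H$ drops out of the combination $\re E+t^{-1}\im E=0$, leaving
\begin{equation}\label{key}
0.9975\le0.84\,\frac{R+1}{\tau}+\re(UB)+t^{-1}\im(UB).
\end{equation}
Bound $\re(UB)$ by the first inequality in~\eqref{UB} and $\im(UB)$ by the second. This gives $0.94\le(0.94/\tau+0.03)(R+1)$, and so $R>2.4$. But for $2.4<R<3.02$ the Cauchy--Schwarz inequality bounds the right side of~\eqref{key} by
\[
0.84\times\frac{4.02}{3.9}+0.0575\sqrt{\frac{4.8}{1.4}}<0.98 ,
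\]
a contradiction.

Now increase $m$ from $0$ to $1$. The zeros stay bounded because $E=\Lambda\zeta+O(1)$. At $m=0$ we have $E=\Lambda\zeta-1$, which has one zero by the argument in (i). The count can change only through $\sigma=0$, that is, at $m=m_{\rm SN}$. There $m=[1-B(0)]/2\ge0.49$, and
\[
E'(0)\le0.76-0.49\tau+0.1+0.03\tau<0 .
\]
The zero at the origin is therefore simple. For nearby $m$ it is real and has the sign of $E(0)$. It enters the right half-plane as S turns into L.
\end{proof}

In case (ii) the two zeros of an L peak are real near the fold, since one of them is real and nonreal zeros come in pairs. Farther along the branch they are complex. Indeed, for real $\sigma\ge0$ we have $UB\ge0$ and $\Lambda\zeta\ge3\sigma/4$. The inequality of arithmetic and geometric means gives
\[
E\ge\frac{3(1+\tau\sigma)}{4\tau}+\frac{2m}{\sqrt{1+\tau\sigma}}-1-\frac3{4\tau}\ \ge\ 3\Big(\frac{3m^2}{4\tau}\Big)^{1/3}-1-\frac3{4\tau}.
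\]
The instability is therefore oscillatory whenever
\begin{equation}\label{osc}
m^2>\frac{4\tau}{81}\Big(1+\frac3{4\tau}\Big)^3 .
\end{equation}
For the published constants this holds if $m\ge0.575$, and hence on the whole part $r\le0.97\,\rSN$ of the L branch.

\subsection{Multi-peak states: proof of Theorem~\ref{th1}}

Let $N=\nS+\nL$, and consider gaps $l_i=\xi_{i+1}-\xi_i=L/N+O(1)$ with cyclic indices. As $L\to\infty$, the matrices $g^H,g^S$ tend to $g_H,g_S$ times the identity, uniformly in $\re\sigma\ge0$.

Since $E(0)\ne0$, Eq.~\eqref{amp} has a locally unique solution whose heights tend to the values $m_{\rm S},m_{\rm L}$ prescribed by the word. It satisfies $\partial m/\partial\xi=O(\ee^{-L/N})$. The matrix $\bE$ tends to the diagonal matrix of the scalar functions~\eqref{E}, and $\bE=\Lambda\zeta+O(1)$ uniformly. By Lemma~\ref{count} and Rouch\'e's theorem, $\det\bE$ has no imaginary zero for large $L$, and it has the stated number of zeros in $\re\sigma>0$.

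It remains to find the positions. For $N=1$ there is nothing to do. For $N\ge2$ the inhibitor of the nearest neighbors dominates Eq.~\eqref{force}, because $\ell<1$. With $h_i,Q_i$ replaced by their limits,
\[
F_i=\frac{T_{i-1}-T_i}{2h_iQ_i}+o(\ee^{-L/N}),\qquad T_i=Q_iQ_{i+1}\ee^{-l_i},
\]
and the error estimate also holds for first derivatives. The leading term vanishes when all $T_i$ have a common value $T$, that is, when
\[
l_i=\text{const}+\ln(Q_iQ_{i+1}).
\]
This configuration shares the reflection symmetry of the word. The Jacobian of the leading term there maps a displacement $v$ to the vector with components
\[
\frac{T}{2h_iQ_i}\,(v_{i+1}-2v_i+v_{i-1}).
\]
This map is self-adjoint for the weights $h_iQ_i$. It has a simple zero eigenvalue, due to translation, and $N-1$ negative ones.

A translation is not a symmetric displacement. The implicit function theorem, applied to $\ee^{L/N}F$ on symmetric configurations, therefore gives an exact zero of $F$. There $M$ keeps its translation eigenvalue, and the other $N-1$ eigenvalues have negative real part. Proposition~\ref{red} now gives the periodic case.

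For Neumann conditions, join the word to its mirror image on a circle of length $2L$ and keep only even perturbations. Each mirror pair of peaks contributes one scalar function $E$, and the translation mode is odd. This completes the proof.

\section{Stable spots in two dimensions}\label{sec:2D}

We now prove Theorem~\ref{th2}. In 2D the heights solve Eq.~\eqref{fold} whatever the positions, and $\bE$ is diagonal. By Lemma~\ref{count}(i), large spots contribute no unstable zero and small spots contribute one each, for every $\tau$. We need only find a stable arrangement of $N\ge2$ identical spots.

For identical spots $F=-\nabla\Phi$, where
\[
\Phi=\sum_{i<j}\mathcal G(\xi_i-\xi_j),\qquad \mathcal G=\frac Qh\,G_H+\frac{kh}s\,G_S .
\]
Take the staggered row
\[
\xi_j=j\,\big(L/N,\ \lfloor N/2\rfloor L_2/N\big),\qquad j\in\mathbb Z_N .
\]
It is a subgroup of the torus. It is thus invariant under $x\mapsto-x$, and $F=0$ because $\nabla\mathcal G$ is odd. The Hessian of $\Phi$ is the quadratic form
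\begin{equation}\label{hess}
\sum_{i<j}(v_i-v_j)\cdot \mathrm D^2\mathcal G(\xi_i-\xi_j)\,(v_i-v_j).
\end{equation}

To evaluate it we use the expansion
\[
G_H(x)=\sum_{p,j\in\mathbb Z}\frac{\ee^{-\omega_p|x_1+jL|}}{2\omega_pL_2}\cos\frac{2\pi px_2}{L_2},\qquad \omega_p^2=1+\frac{4\pi^2p^2}{L_2^2}.
\]
The function $G_S$ has the same form with the larger rates $(\ell^{-2}+4\pi^2p^2/L_2^2)^{1/2}$. Let $l=L/N\to\infty$. Each pair of neighbors, a distance $l$ apart in $x_1$, contributes
\[
\partial_{11}\mathcal G\sim C_1\ee^{-l},\qquad \partial_{22}\mathcal G\sim-C_2\cos\Big(\frac{2\pi\lfloor N/2\rfloor}N\Big)\ee^{-\omega_1l},\qquad \partial_{12}\mathcal G=O(\ee^{-\omega_1l}),
\]
with $C_1,C_2>0$. The cosine is negative for every $N\ge2$. All more distant pairs and images contribute $O(\ee^{-2l})$ to the first entry and $O(\ee^{-2\omega_1l})$ to the other two.

Rescale the two components of each $v_i$ by $\ee^{l/2}$ and $\ee^{\omega_1l/2}$. The mixed terms then tend to zero because $\omega_1>1$. The form~\eqref{hess} tends to a positive combination of $\sum_i(v_{i+1,1}-v_{i,1})^2$ and $\sum_i(v_{i+1,2}-v_{i,2})^2$. For large $L$ it is therefore positive except on translations, and Proposition~\ref{red} applies.

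The linearization is sectorial on continuous functions, and the Appendix shows that its spectrum near the closed right half-plane is finite. For large spots the only spectrum in that half-plane is the semisimple translation eigenvalue. The principle of linearized stability for a manifold of equilibria~\cite{Henry} then shows that nearby solutions converge exponentially to a translate. This proves Theorem~\ref{th2}.

\section{Discussion}\label{sec:disc}

The formula $\nS+2\nL$ gives $1$, $2$, $4$ and $5$ for S, L, LSS and LLS, as computed in Ref.~\onlinecite{KY22}. It extends that list to any number of peaks, which establishes the conjectured accumulation of unstable modes in the regime considered. All these modes concern the heights of the peaks. The position modes, which appear neutral in the computations, are strictly damped apart from the overall translation.

The dependence on dimension comes from Eq.~\eqref{gdef}. In 1D the inhibitor responds to a peak through the factor $(1+\tau\sigma)^{-1/2}$, which lags in phase. In 2D the logarithmic singularity of the Green's function dominates, and it does not depend on $\sigma$. Two consequences follow. First, the 1D instability of large peaks can be removed, since they are stable when $\tau\le1/2$. Second, the contrast between the dimensions does not require four variables. The proofs include $\alpha=b=k=0$, where Eqs.~\eqref{scaled} reduce to a Gierer--Meinhardt system with constant sources.

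The published diffusivities correspond to $\delta\simeq0.11$ and $\theta\simeq1.6\cdot10^{-4}$. Evaluating the leading-order formulas~\eqref{rSN} and~\eqref{osc} there, with the known value $\int w^2\simeq31.0$ in 2D, gives the following comparison.
\begin{center}
\begin{tabular}{lcc}
\hline
 & leading order & Ref.~\onlinecite{KY22}\\
\hline
largest $\rH$ for 1D peaks & $1.9\cdot10^{-5}$ & $2.24\cdot10^{-5}$\\
largest $\rH$ for 2D spots & $4.5\cdot10^{-5}$ & $5.0\cdot10^{-5}$\\
fraction of the fold value up to which L oscillates & at least $0.97$ & $0.977$\\
\hline
\end{tabular}
\end{center}

We have not made the required smallness of $\delta$ and $\theta$, or the required domain length, explicit. The theorems therefore do not certify the value $\delta\simeq0.11$, and the table is only a comparison. They also exclude the immediate vicinity of the right fold, and the left folds near the Turing point, which collapse to $r=0$ in our scaling. Closely spaced peaks and peaks attached to fronts are not treated.

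\appendix
\section{Proof of Proposition~\ref{red}}

Here $o(1)$ refers to $(\delta,\theta)\to0$. Estimates are uniform for $r\in I$ and for $\xi$ near the given configuration, with $m_j,s_j,h_j$ solving Eq.~\eqref{amp} at $\xi$. We take $\re\sigma\ge-\sigma_0$ for a small fixed $\sigma_0>0$, and write $P=s/h$.

\subsection{Linear estimates}

Let $z_j=(x-\xi_j)/\delta$ and
\[
W_\beta=\delta^{n+\beta}+\sum_j\ee^{-\beta|z_j|},
\]
where the sum includes periodic images. Put $W=W_{7/8}$, and define a strong and a weak norm by $\|\Psi\|=\sup|\Psi|/W$ and $\|\Psi\|'=\sup|\Psi|/W_{1/8}$. Note that $\kappa^2/\eta^2\ll\delta^{n+7/8}\ll\kappa$.

Let $\cB_j$ be the ball on which $\ee^{-7|z_j|/8}\ge\delta^{n+7/8}$. Its radius in $z_j$ is $O(\ln(1/\delta))$. We measure mass and asymmetry on it by
\[
\langle\Psi\rangle_j=\frac{\int_{\cB_j}\Psi\dd z_j}{\int w^2},\qquad
[\Psi]_j=\sup_{\cB_j}\ee^{|z|/8}|\Psi^o|,\qquad \Psi^o=\Psi(\xi_j+\delta z)-\Psi(\xi_j-\delta z).
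\]

For the narrow fields $a,y$, consider
\begin{equation}\label{narrow}
(1+\alpha+\sigma-\Delta_z)\tilde a-\alpha\tilde y=\Psi_1,\qquad (1+\tau_Y\sigma-q_1(x)-\theta\Delta_z)\tilde y-\tilde a=\Psi_2,
\end{equation}
with $0\le q_1\le1/4$. Since $\Delta_zW_\beta\le\beta^2W_\beta$, the maximum principle applied to $|\tilde a|$ and $|\tilde y|$ gives
\[
0.2\|\tilde a\|\le\|\Psi_1\|+\alpha\|\tilde y\|,\qquad 0.7\|\tilde y\|\le\|\Psi_2\|+\|\tilde a\| .
\]
The system is therefore uniquely solvable. Differentiating the Green's kernels, we obtain
\begin{equation}\label{narrowest}
\|\tilde a\|+\|\nabla_z\tilde a\|+\|\tilde y\|+\sqrt\theta\,\|\nabla_z\tilde y\|\le C(\|\Psi_1\|+\|\Psi_2\|).
\end{equation}
The same holds in the weak and the unweighted norms. If $\Psi_2=0$, the kernel of the first equation also gives $\|\tilde a\|+\|\tilde y\|\le C\|\Psi_1\|/(1+|\sigma|)$. If in addition $q_1=0$, then
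\begin{equation}\label{narrowlim}
\tilde a=(1+\Lambda-\Delta_z)^{-1}\Psi_1,\qquad \tilde y=\tilde a/(1+\tau_Y\sigma)
\end{equation}
up to an operator of norm $O(\sqrt\theta)$, because the kernel of the second equation has width $O(\sqrt\theta)$.

For the broad fields $s,h$, let $X=\kappa^{-1}G*\Psi$ with $\|\Psi\|\le1$. Here $G$ is one of the Green's functions, with $\sigma$ bounded, and $g$ is its matrix~\eqref{gdef}. Then $|X|\le C$ and $|\nabla X|\le C\eta\delta^{1-n}$ everywhere. On $\cB_i$,
\begin{align}
X&=\sum_jg_{ij}\langle\Psi\rangle_j+o(1),\label{broad0}\\
(\nabla X)_{\rm even}&=\eta\sum_{j\ne i}\nabla G(\xi_i-\xi_j)\langle\Psi\rangle_j+o(\eta)+O(\eta\delta^{1-n}[\Psi]_i),\label{broad1}\\
|X^o|&\le C\delta\eta|z|\,(1+\delta^{1-n}[\Psi]_i),\label{broad2}
\end{align}
where parity is taken about $\xi_i$.

To verify these, split $\Psi$ into its parts on the balls and outside them. The outside part contributes $O(\eta\delta^{7/8})$ in $C^1$, since $G$ and $\nabla G$ are integrable. The part on $\cB_j$ contributes $\eta\int G(x-\xi_j-\delta z')\Psi\dd z'/\int w^2$. For $j\neq i$ the kernel is smooth. For $j=i$ we use that $G$ is even and $|\nabla G|\le C|x|^{1-n}$, and that in 2D $\eta G(\delta z)=1+O(\eta(1+|\ln|z||))$. Equation~\eqref{broad2} follows by integrating~\eqref{broad1}.

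\subsection{An equation for the production of activator}

We take $u=P(a+a_*)^2$ as the unknown. Let $u_0=\sum_jm_jw^2(z_j)$ and suppose $\|u-u_0\|=o(1)$. Extend $\cN$ linearly to $y<0$. Given $u$, solve the steady form of Eqs.~\eqref{scaled} first for $(a,y)$, then for $s$, and then for $h$. Define $\mathcal T(u)=P(a+a_*)^2$.

By~\eqref{narrowest}, the pair $(a,y)$ is unique, bounded in norm and $C^1$ in $u$. Comparison with $u_0\ge0$ gives $y\ge-o(1)W$. By~\eqref{Nbound}, $\|\cN(y)\|'=o(1)$. Hence both $a$ and $y$ tend to $\sum m_jw(z_j)$ in the weak norm.

The equation for $s$ has a bounded positive solution, by the maximum principle and a Neumann series in the negative part of $y$. Equation~\eqref{broad0} then gives $s=s_j+o(1)$ and $h=h_j+o(1)$ on $\cB_j$. Elsewhere $h\ge\eta/C$. This is because $G_H$ has a positive minimum and $G_H*W\le C\,G_H*\sum_j1_{|z_j|\le1}$, so the positive source in the cores outweighs any negative part of $y$. It follows that
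\begin{equation}\label{resid}
\|\mathcal T(u_0)-u_0\|=o(1).
\end{equation}

Define $K(\sigma)$ by the same procedure for the linearized equations. Given $\tilde u$, solve~\eqref{narrow} with $\Psi_1=\tilde u$, $\Psi_2=0$ and $q_1=\cN'(y)$. Then solve the linearized equations for $\tilde s$ and $\tilde h$, and set
\[
K(\sigma)\tilde u=2P(a+a_*)\tilde a+(a+a_*)^2(\tilde s/h-s\tilde h/h^2).
\]
This operator is compact and analytic in $\sigma$, and $K(0)=\mathcal T'(u)$. The maximum principle bounds $|\tilde s|+|\tilde h|$ by $C(\|\tilde a\|+\|\tilde y\|)$, so
\begin{equation}\label{large}
\|K(\sigma)\|\le C/(1+|\sigma|).
\end{equation}

The limit operator $K_0(\sigma)$ acts on $N$-tuples of functions on $\mathbb R^n$, normed by $\sup\ee^{7|z|/8}|\cdot|$. With $\tilde a_j,\tilde y_j$ obtained from $\tilde u_j$ by~\eqref{narrowlim}, it is
\begin{equation}\label{K0}
\begin{aligned}
(K_0\tilde u)_j&=2w\tilde a_j-m_jw^2(\tilde h_j/h_j-\tilde s_j/s_j),\\
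\tilde s_i&=-k\sum_jg^S_{ij}\big(m_j\tilde s_j+s_j\langle\tilde y_j\rangle\big),\\
\tilde h_i&=\sum_jg^H_{ij}\big(m_j^2\tilde s_j+2h_j\langle w\tilde a_j\rangle+rb\langle\tilde y_j\rangle\big).
\end{aligned}
\end{equation}
For bounded $\sigma$, the operator $K$ differs by $o(1)$ in norm from the truncation of $K_0$ to the balls. To see this, take $\|\tilde u\|\le1$. The terms containing $a_*$ are $o(W)$, as are the contributions of input and output outside the balls. Next, $\|\cN'(y)\tilde y\|'=o(1)$, since $\cN'(y)\to0$ for bounded $z_j$ and $W/W_{1/8}$ is small elsewhere. Thus~\eqref{narrowlim} holds up to $o(1)$ in the weak norm. This suffices for the masses in~\eqref{broad0}, and multiplication by $a=O(W)$ restores the strong norm. The truncations in turn converge to $K_0$ in norm, because $w=O(\ee^{-|z|})$.

On functions with zero spherical means, $1-K_0$ is equivalent to $\Lambda-\cL$. In $\re\sigma\ge0$ it is singular only at $\sigma=0$, with total multiplicity $nN$. For each peak the kernel is spanned by the components of $\nabla(w^2)$ and the cokernel by those of $\nabla w$. On radial functions, Lemma~\ref{core} with $\tilde a_j=m_jp_j\phi$ reduces $1-K_0$ to $\bE(\sigma)$ by an analytic Schur complement, which preserves multiplicities.

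Let $\Xi_j=z_j\chi_0(|z_j|)$, where $\chi_0\ge0$ is a smooth bump supported in the unit ball. Its components pair nondegenerately with both $\nabla w$ and $\nabla(w^2)$. Since $\det\bE(0)\ne0$, the bordered operator
\begin{equation}\label{border}
(\tilde u,\tilde\lambda)\mapsto\Big((1-K(\sigma))\tilde u-\sum_j\tilde\lambda_j\cdot\Xi_j,\ \ \Big(\int\Xi_j\tilde u\dd z_j\Big)_j\Big)
\end{equation}
has a uniformly bounded inverse for $\sigma$ in a small fixed disc about $0$. By~\eqref{resid} and the contraction principle, the problem
\begin{equation}\label{LS}
u=\mathcal T(u)+\sum_j\lambda_j\cdot\Xi_j,\qquad \int\Xi_ju\dd z_j=0
\end{equation}
has a locally unique solution with $\|u-u_0\|+|\lambda|=o(1)$, continuous in $\xi$. It satisfies $u\ge0$, because $u$ is close to $m_jw^2$ on the support of $\Xi_j$. Hence $a,y>0$, and the extension of $\cN$ is not used.

\subsection{The asymmetry of a peak}

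A peak produces gradients of size $\eta\delta^{1-n}$ in its own core, whereas its neighbors produce gradients of size $\eta$. To control the force of a peak on itself we show, dropping the index $i$, that
\begin{equation}\label{parity}
[u]+[a]+[y]\le C\epsilon_1,\qquad |s^o|+|h^o|\le C\epsilon_1|z|\ \text{ on }\cB_i,\qquad \epsilon_1:=\delta\eta+\kappa^{2/3}=o(\delta^{n-1}).
\end{equation}

By~\eqref{Nbound}, $\cN(y)\le C\kappa^{2/3}y^{1/3}$, so $[\cN(y)]\le C\kappa^{2/3}$. The pair $(a^o,y^o)$ solves~\eqref{narrow} with $\sigma=q_1=0$ and sources $u^o$ and $\cN(y)^o$. Sources outside $\cB_i$ contribute $O(\delta^{n+7/8})$ on $\cB_i$, which is $O(\kappa^{2/3}\ee^{-|z|/8})$ there. Hence $[a]+[y]\le C([u]+\kappa^{2/3})$, and on $\cB_i$
\[
a^o=(1-\Delta_z)^{-1}(u^o1_{\cB_i})+O(\sqrt\theta\,[u]+\kappa^{2/3})\,\ee^{-|z|/8}.
\]

Equation~\eqref{broad2} gives $[sy]\le C[y]+C\delta\eta+C\delta^{2-n}\eta\,[sy]$. The last term can be absorbed, since $\delta^{2-n}\eta\to0$. The sources of $s$, and then of $h$, therefore have asymmetry at most $C([u]+\epsilon_1)$. A second use of~\eqref{broad2} yields
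\[
|s^o|+|h^o|\le|z|\,\big(C\epsilon_1+o(1)[u]\big).
\]
The odd part of~\eqref{LS} now reads
\[
\big(1-2w(1-\Delta_z)^{-1}\big)(u^o1_{\cB_i})-2\lambda_i\cdot\Xi_i=\big(O(\epsilon_1)+o(1)[u]\big)\ee^{-|z|/8}
\]
on $\mathbb R^n$, with $\int\Xi_iu^o=0$. This bordered operator is invertible on odd functions with weight $\ee^{|z|/8}$, for the same reason as~\eqref{border}. So $[u]\le C\epsilon_1$, and~\eqref{parity} follows.

\subsection{The force and the steady state}

Let $\chi_i$ be a cutoff near $\xi_i$ with a fixed radius in $x$. Multiply the $a$ equation by $\chi_i\nabla_za$ and the $y$ equation by $\alpha\chi_i\nabla_zy$, add, and integrate. The terms not involving $u$ form a divergence, which leaves
\begin{equation}\label{poho}
\int(\lambda_i\cdot\Xi_i)\nabla_za\dd z=\frac\delta3\,\mathcal I_i+o(\delta\eta),\qquad \mathcal I_i=\int\chi_i\,(a+a_*)^3\,\nabla_xP\dd z .
\end{equation}
The error comes from the support of $\nabla\chi_i$ and is $O(\delta^{1-n}(\delta^{2n+7/4}+\kappa^3/\eta))$.

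The part of $\mathcal I_i$ from outside $\cB_i$ is $O(\delta^{n+1}\eta^{-4})=o(\eta)$. On $\cB_i$ write $\nabla P=\nabla s/h-s\nabla h/h^2$. The odd parts of $\nabla s$ and $\nabla h$ are $O(\eta\delta^{1-n})$. They pair only with the odd parts of their coefficients, which are $o(\delta^{n-1})$ in $L^1$ by~\eqref{parity}. The even parts are given by~\eqref{broad1}, whose last term is $o(\eta)$. Therefore
\begin{equation}\label{Ilim}
\mathcal I_i=\eta\,m_i^2\Big(\int w^3\Big)F_i+o(\eta),\qquad
\lambda_i=-2C_0\,m_i\,\delta\eta\,(F_i+o(1)),
\end{equation}
where
\[
C_0=-\int(\partial_1w)^2\Big/\int z^{(1)}\chi_0(|z|)\,\partial_1w>0
\]
and $z^{(1)}$ is the first coordinate of $z$.

Restrict $\xi$ to symmetric configurations. By uniqueness $u$ is even, and $\lambda$ has the same symmetry as $\xi$. The kernel of $M$ consists of translations, so the given zero of $F$ is nondegenerate in this class. Brouwer's degree gives a nearby $\xi$ with $\lambda=0$. This is the required steady state.

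\subsection{Eigenvalues of order one}

The linearization at this state is the triangular operator used to define $K$, plus the feedback of $\tilde u$ into the $a$ equation. The triangular operator has no spectrum in $\re\sigma\ge-\sigma_0$. The spectrum there thus consists of the points at which $1-K(\sigma)$ is singular, with the same multiplicities. By~\eqref{large} and analyticity, it is finite and uniformly bounded.

We use the operator version of Rouch\'e's theorem~\cite{GS}. It states that two analytic families $1-K_1$ and $1-K_2$, with $K_1,K_2$ compact, have the same total multiplicity inside a contour on which $\|(1-K_1)^{-1}(K_2-K_1)\|<1$. Apply it to $K_0$ and its truncation, and then to the truncation and $K$. It shows that the spectrum in a neighborhood of $\{\re\sigma\ge0\}$ consists of eigenvalues tending to the zeros of $\det\bE$, with multiplicity, and of exactly $nN$ eigenvalues tending to $0$. Every step commutes with $x\mapsto-x$, so the count may be restricted to even perturbations.

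\subsection{Eigenvalues near zero}

For $v\in\mathbb C^{nN}$, use~\eqref{border} to solve
\[
(1-K(\sigma))\tilde u=\sum_j\tilde\lambda_j\cdot\Xi_j,\qquad \int\Xi_j\,(\tilde u+v_j\cdot\nabla_zu)\dd z_j=0,
\]
and write $\tilde\lambda=D(\sigma)v$. The small eigenvalues are the zeros of $\det D$, with multiplicity. The matrix $D$ is analytic on a fixed disc and converges uniformly to its analog for $K_0$.

In the limit problem $(\Lambda-\cL)\tilde a_j=\tilde\lambda_j\cdot\Xi_j$ and $\tilde a_j=-m_jv_j\cdot\nabla w+O(\sigma)$. Pairing with $\nabla w$ and using Cauchy's estimates, we find
\begin{equation}\label{Dexp}
D(\sigma)=D(0)+\sigma\big[C_0(1+\alpha\tau_Y)\operatorname{diag}(m_j)+o(1)\big]+O(\sigma^2).
\end{equation}

To compute $D(0)$ we follow the perturbation with the moving peaks. Let $|v|=1$, and let $V$ be a smooth vector field equal to $v_j$ on a fixed neighborhood of the support of $\chi_j$. Put $\dot a=\delta^{-1}\tilde a+V\cdot\nabla a$, and likewise for the other fields. Put $\dot\lambda=\tilde\lambda/\delta$. Then $\int\Xi_j\dot u=0$, and the dotted fields solve the linearized equations with two kinds of extra terms.

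In the narrow equations the extra terms are the commutators $-\delta^2[\Delta,V\cdot\nabla]a$ and $-\theta\delta^2[\Delta,V\cdot\nabla]y$, which vanish near the peaks. We have $\|\nabla_zu\|\le C$, so~\eqref{narrowest} applies to the differentiated steady equations. It bounds both commutators by $C\delta^{n+7/8}$. Their effect on $\dot a$ and $\dot y$ has the same bound and is negligible in all the estimates above.

For a broad field $X=\kappa^{-1}G*\Psi$, integration by parts gives
\[
\dot X=\kappa^{-1}G*(\dot\Psi+\Psi\operatorname{div}V)+\kappa^{-1}\!\int\big(V(x)-V(x')\big)\cdot\nabla G(x-x')\,\Psi(x')\dd x' .
\]
The terms not containing $\dot\Psi$ are $O(\eta)$ everywhere, and $O(\eta)$ in $C^1$ on the support of $\chi_i$. In $C^1(\cB_i)$ they equal
\begin{equation}\label{extra}
\eta\sum_{j\ne i}(v_i-v_j)\cdot\nabla G(x-\xi_j)\,\langle\Psi\rangle_j+o(\eta).
\end{equation}
The value and gradient of~\eqref{extra} are, to the accuracy of~\eqref{broad0} and~\eqref{broad1}, the terms obtained by differentiating the coefficients of those formulas along $v$.

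Thus $\dot u$ solves the bordered problem with a bounded right side that tends to a multiple of $w^2$ at each peak. It follows that $\dot u,\dot a,\dot y$ are bounded in the strong norm and that $\dot s,\dot h$ are bounded. On $\cB_j$ we have $\dot a,\dot y\to\dot m_jw$, $\dot s\to\dot s_j$ and $\dot h\to\dot h_j$. By~\eqref{K0} and~\eqref{extra}, these limits solve the derivative of Eq.~\eqref{amp} along $v$. Since $\bE(0)$ is invertible, they are the derivatives of $m_j,s_j,h_j$.

The proof of~\eqref{parity} also applies to the dotted fields. The odd parts of the coefficients contribute $O(\epsilon_1)$ by~\eqref{parity} itself, and~\eqref{extra} contributes $O(\delta\eta)$. The only term needing a new bound is $\cN'(y)\dot y$. Positivity gives $(1+\alpha-\Delta_z)a\ge u$ and $(1-\theta\Delta_z)y\ge a$, so $y\ge C^{-1}\ee^{-9|z|/8}$. By~\eqref{Nbound}, on $\cB_i$,
\[
|\cN'(y)\dot y|\le C(\kappa/y)^{2/3}\,\ee^{-7|z|/8}\le C\kappa^{2/3}\ee^{-|z|/8},
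\]
which is the bound used before for $\cN(y)$.

Finally, linearize the exact identity behind~\eqref{poho} in the direction of the dotted fields. No commutators appear, since $V$ is constant on the support of $\chi_i$. The terms from outside $\cB_i$ are negligible as before. On $\cB_i$, the product rule and the same splitting into even and odd parts give the derivative of~\eqref{Ilim} along $v$. Because $F=o(1)$ at the steady state,
\[
\dot{\mathcal I}_i=\eta\,m_i^2\Big(\int w^3\Big)(Mv)_i+o(\eta),\qquad
D(0)=-2C_0\,\delta^2\eta\,\operatorname{diag}(m_j)\,(M+o(1)).
\]

Insert this in~\eqref{Dexp} and apply Rouch\'e's theorem on the scale $\delta^2\eta$. The $nN$ small eigenvalues are
\[
\sigma=\frac{2\delta^2\eta}{1+\alpha\tau_Y}\,\big(\sigma_M+o(1)\big),
\]
where $\sigma_M$ runs through the eigenvalues of $M$. Exactly $n$ of them correspond to $\sigma_M=0$. These vanish identically, because translations of the steady state supply $n$ independent null vectors. The others have negative real part. This proves Proposition~\ref{red}.

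\end{document}
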